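\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\MV}{\mathcal V}
\newcommand{\MF}{\mathcal F}
\newcommand{\MO}{\mathcal O}
\newcommand{\MH}{\mathcal H}
\newcommand{\MK}{\mathcal K}
\newcommand{\rd}{\mathrm d}
\newcommand{\rb}{\mathrm b}
\newcommand{\dV}{\rd_{\MV}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Complex Frobenius structures and smooth solvability]
{Complex Frobenius structures: convexity, smooth global solvability,
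and a converse for Stein leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ji and Yao proved that the Treves complex of a Levi flat structure with a
$q$-convex exhaustion is exact in $L^2_{loc}$ in degrees at least $q$, and
later asked whether smooth data admit smooth solutions. We prove exactness in
$C^\infty$, in every local Sobolev space and in distributions, together with
Runge approximation. The constant rank assumption is removed as well. This
requires convexity to be formulated with real vector fields, and an example
shows that the pointwise formulation is then insufficient. For a complex
foliation with closed Stein leaves we prove the converse: the smooth leafwise
Dolbeault cohomology vanishes in positive degrees if and only if there is a
leafwise strictly plurisubharmonic exhaustion.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

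An involutive subbundle $\MV\subseteq\C TM$ of rank $n$ carries a differential
complex, the Treves complex, of which the de Rham and Dolbeault complexes are
special cases \cite{T}. Following \cite{JY}, we call $\MV$ a \emph{complex
Frobenius structure} if each local frame $X_1,\dots,X_n$ satisfies
\begin{equation}\label{frob}
 [X_j,\bar X_k]=\sum_l d_{jk}^lX_l-\sum_l e_{jk}^l\bar X_l
\end{equation}
with smooth coefficients, and a \emph{Levi flat structure} if moreover
$\MV+\overline\MV$ has constant rank. Levi flat structures are locally
integrable by Nirenberg's theorem \cite{N}. The $L^2$-theory under
\eqref{frob} was begun by H\"ormander \cite{H1} and extended to all degrees by
Ji, Yao and Yu \cite{JYY}, who also treat solvability for smooth germs.

The main theorem of Ji and Yao \cite[Theorem 1.1]{JY} is a global statement of
Andreotti--Grauert type \cite{AG}. If a Levi flat structure has a $q$-convex
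exhaustion function, then its complex, twisted by a basic vector bundle and a
closed $1$-form, is exact in $L^2_{loc}$ in degrees $\geq q$. Since the complex
is usually not elliptic, this does not give smooth solutions. Their existence
is posed as an open problem, already for complex foliations, in
\cite[Problem 1]{JY2}. The known cases concern $q=1$ and need additional
structure. Mongodi and Tomassini \cite{MT} treat real analytic foliations of
codimension one with a positive transverse bundle, and closed orientable Levi
flat hypersurfaces of Stein manifolds. Gong and Kim \cite{GK} treat families of
domains in $\C^n$. Forstneri\v c and Sigur\dh ard\'ottir
\cite[Theorem 8.1]{FS} obtain solutions that are continuous in the parameter on
tame families of Stein manifolds.

We settle the problem for all complex Frobenius structures. Let $E$ be a complex
vector bundle with a flat connection $\nabla$ along $\MV$, put
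$\Lambda^p=\Lambda^p\MV^*\otimes E$, and consider
\begin{equation}\label{cx}
 \Lambda^0\xrightarrow{\ \dV\ }\Lambda^1\xrightarrow{\ \dV\ }\cdots
 \xrightarrow{\ \dV\ }\Lambda^n\longrightarrow0 .
\end{equation}
This includes the twisted complexes of \cite{JY}; see Section \ref{s:cx}.
Convexity is defined in Definition \ref{d:q}, which agrees with
\cite[Definition 2.3]{JY} for Levi flat structures. We write
$M_c=\{\varphi<c\}$, and $W^s$ for the $L^2$-Sobolev space of order $s$.

\begin{thm}\label{main}
Let $\MV$ be a complex Frobenius structure on $M$ with a smooth $q$-convex
exhaustion function $\varphi$, and let $1\leq q\leq p\leq n$.
\begin{enumerate}
\item[$(i)$] Let $\mathscr F$ be $C^\infty$, or $W^s_{loc}$ with $s\in\R$, or
$\mathcal D'$. For every $f\in\mathscr F(M,\Lambda^p)$ with $\dV f=0$ there is
$u\in\mathscr F(M,\Lambda^{p-1})$ with $\dV u=f$.
\item[$(ii)$] For every $c$, the smooth closed forms of degree $p-1$ on $M$ are
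dense among the closed forms of that degree in $C^\infty(M_c)$, and among those
in $W^s_{loc}(M_c)$ for each $s\in\R$.
\end{enumerate}
\end{thm}

Theorem 1.1 of \cite{JY} is the case of constant rank and
$\mathscr F=W^0_{loc}$. The range of degrees is optimal, as the canonical bundle
of $\mathbb P^{q-1}\times\C^{n-q+1}$ shows. Theorem \ref{main} also yields the
smooth first integrals needed to pass to sheaf cohomology.

\begin{cor}\label{int}
Every complex Frobenius structure is locally integrable, and $E$ has local
$\nabla$-parallel frames. The smooth complex \eqref{cx} is a fine resolution of
the sheaf $\MO_\MV(E)$ of smooth parallel sections. If $M$ has a $q$-convex
exhaustion, then $H^p(M,\MO_\MV(E))=0$ for $p\geq q$.
\end{cor}

In \cite{JY} convexity is required at the points where $\varphi$ is annihilated
by all real \emph{vectors} of $\MV$. We require it where $\varphi$ is
annihilated by all real \emph{vector fields} in $\MV$. The two sets can differ
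only if the rank of $\MV+\overline\MV$ jumps. One would like to keep the
pointwise definition in that case too, but this is impossible.

\begin{thm}\label{ex}
There is a complex Frobenius structure of rank $3$ on a $6$-manifold, with an
exhaustion that is $2$-convex in the pointwise sense of
\cite[Definition 2.3]{JY}, and a smooth closed $2$-form $f$ for which
$\dV u=f$ has no distribution solution.
\end{thm}

Our last result concerns the necessity of the exhaustion. El Kacimi Alaoui
\cite[Question 2.10.4]{EK} asked whether the smooth leafwise Dolbeault groups
$H^{0,p}_\MF(M)$, $p\geq1$, of a complex foliation vanish when all leaves are
closed and Stein. Ji and Yao \cite{JY2} showed that they need not, using a
non-tame family from \cite{FS}. We determine exactly when they do.

\begin{thm}\label{conv}
Let $(M,\MF)$ be a complex foliation whose leaves are closed and Stein. Then
$H^{0,p}_\MF(M)=0$ for all $p\geq1$ if and only if $M$ has a smooth exhaustion
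function that is strictly plurisubharmonic along the leaves.
\end{thm}

No assumption is made on the codimension, the holonomy or the leaf space. The
closest earlier statement is in \cite{FS}, where tameness of a family of Stein
structures on a fixed manifold is characterized by a continuous family of
plurisubharmonic exhaustions and by the Oka principle.

\begin{remark}
There is no such converse for all structures. For $\MV=\C TM$ on the Whitehead
manifold, \eqref{cx} is exact in positive degrees for every $E$, while a
$1$-convex exhaustion would force $M\cong\R^3$. We do not prove a converse for
$q\geq2$.
\end{remark}

Using a large weight to gain finitely many derivatives, followed by a
Mittag-Leffler argument, is Kohn's method \cite{K}. For compact Levi flat
manifolds the first of these steps appears in \cite{OS} and
\cite[Theorem 1.2]{JY}. Here the sublevel sets have a boundary and the complex
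has characteristic directions. We put a singular weight on $M_c$ and write the
Laplace equation as a first order system whose principal part is small and
vanishes at the boundary. This gives homotopy operators whose Sobolev norms grow
only polynomially in the weight parameter, apart from an explicit exponential
factor. Approximation follows from that factor, and distributions are handled by
letting the parameter grow with the frequency.

Section \ref{s:pre} contains the $L^2$-estimate and Section \ref{s:main} the
proof of Theorem \ref{main}. Corollary \ref{int} and Theorem \ref{ex} are proved
in Section \ref{s:rank}, and Theorem \ref{conv} in Section \ref{s:fol}.

\section{Preliminaries}\label{s:pre}

Manifolds are smooth, Hausdorff and second countable. Throughout, $\MV$ is a
complex Frobenius structure of rank $n\geq1$.

\subsection{The differential complex}\label{s:cx}
A flat connection along $\MV$ assigns operators $\nabla_X$ on $E$ to the
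sections $X$ of $\MV$, subject to the usual rules and to
$[\nabla_X,\nabla_Y]=\nabla_{[X,Y]}$. Cartan's formula for the exterior
derivative then defines $\dV$, and $\dV^2=0$. If $\omega^j$ is the coframe dual
to $X_j$ and $E$ is trivialized, then
\[
 \dV=\sum_j\omega^j\wedge X_j+\text{terms of order zero},
\]
where $X_j$ acts on coefficients.

The complex of \cite{JY} is built from a basic bundle $E'$, the canonical bundle
$K_\MV$ and a $1$-form $\vartheta$ with $\rd\vartheta|_\MV=0$. By
\cite[Section 4]{JY} it is isomorphic to \eqref{cx} for $E=K_\MV\otimes E'$,
with $\nabla_X=X-\vartheta(X)$ in basic frames.

\subsection{The notion of \texorpdfstring{$q$}{q}-convexity}
A \emph{splitting} is a local biadditive operation that assigns to sections
$X,Y$ of $\MV$ a section $e(X,Y)$ of $\overline\MV$, such that
$[X,\bar Y]+e(X,Y)$ is a section of $\MV$ and
\[
 e(fX,Y)=f\,e(X,Y),\qquad e(X,fY)=\bar f\,e(X,Y)-(X\bar f)\bar Y .
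\]
Locally, \eqref{frob} gives a splitting with
$e(X_j,X_k)=\sum_le_{jk}^l\bar X_l$. The conditions are affine in $e$, so a
partition of unity gives a global one. For real $\varphi$ the expression
\[
 H^e_\varphi(X,Y)=X\bar Y\varphi+e(X,Y)\varphi
\]
is tensorial and sesquilinear. Its Hermitian part is
$Q^e_\varphi(\xi)=\re H^e_\varphi(\xi,\xi)$, and
\begin{equation}\label{chain}
 Q^e_{\chi(\varphi)}(\xi)=\chi'(\varphi)Q^e_\varphi(\xi)
 +\chi''(\varphi)|\xi\varphi|^2 .
\end{equation}
Consider the closed set
\[
 \MK^\sharp_\varphi=\{x\in M\mid T\varphi(x)=0\text{ for every real vector field }
 T\in C^\infty(M,\MV)\}.
\]
The difference of two splittings takes values in sections of both $\MV$ and
$\overline\MV$, whose real and imaginary parts are real sections of $\MV$. Hence
$Q^e_\varphi$ does not depend on $e$ at the points of $\MK^\sharp_\varphi$.

\begin{definition}\label{d:q}
A real function $\varphi\in C^\infty(M)$ is \emph{$q$-convex} if, at every
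$x\in\MK^\sharp_\varphi$, the restriction of $Q^e_\varphi$ to
$\MV_x\cap\ker\rd\varphi$ has at least
$\dim_\C(\MV_x\cap\ker\rd\varphi)-q+1$ positive eigenvalues.
\end{definition}

The pointwise definition of \cite{JY} imposes the same condition on the set
$\MK_\varphi\subseteq\MK_\varphi^\sharp$ where $\rd\varphi$ vanishes on
$\MV_x\cap\overline\MV_x$. In the Levi flat case $\MV\cap\overline\MV$ is a
subbundle spanned by real sections, so $\MK_\varphi=\MK^\sharp_\varphi$.

Given a Hermitian metric on $\MV$, let $\mu_p(\varphi)$ be the sum of the $p$
smallest eigenvalues of $Q^e_\varphi$. The next lemma combines the change of
coefficients in \cite[Lemma 3.2]{JY} with the change of metric of Andreotti and
Vesentini \cite{AV}.

\begin{lemma}\label{metric}
Let $\varphi$ be $q$-convex and $K\subseteq M$ compact. There are $\lambda>0$, a
splitting and a metric on $\MV$ such that $\mu_p(e^{\lambda\varphi})>0$ on $K$
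for $q\leq p\leq n$.
\end{lemma}

\begin{proof}
Fix a splitting $e_0$ and a metric $\langle\cdot,\cdot\rangle$. At a point of
$\MK^\sharp_\varphi$ the form $Q^{e_0}_\varphi(\xi)+\lambda|\xi\varphi|^2$ has
at least $n-q+1$ positive eigenvalues for large $\lambda$. Indeed, if
$\rd\varphi|_{\MV_x}\neq0$, one adds a vector outside $\ker\rd\varphi$ to the
positive subspace in Definition \ref{d:q}. By compactness, one $\lambda$ works
on an open neighborhood $U$ of $K\cap\MK^\sharp_\varphi$.

Choose finitely many real sections $T_i$ of $\MV$ such that the functions
$T_i\varphi$ have no common zero on $K\setminus U$, and put
$T=\sum(T_i\varphi)T_i$. Then $T\varphi\geq0$, and $T\varphi>0$ on
$K\setminus U$. The splitting $e(X,Y)=e_0(X,Y)+\lambda'\langle X,Y\rangle T$
adds $\lambda'(T\varphi)|\xi|^2$ to the form. By \eqref{chain}, for large
$\lambda'$ the eigenvalues $\alpha_1\leq\dots\leq\alpha_n$ of
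$Q^e_{e^{\lambda\varphi}}$ satisfy $\alpha_q\geq a>0$ on $K$.

Let $A$ be the Hermitian endomorphism representing this form. In the metric
$\langle e^{-\kappa A}\cdot,\cdot\rangle$ the eigenvalues become
$\alpha_je^{\kappa\alpha_j}$. All are at least $-1/\kappa$, and those with
$j\geq q$ are at least $a$. It suffices to take $\kappa>n/a$.
\end{proof}

\subsection{The basic \texorpdfstring{$L^2$}{L2}-estimate}
Fix a splitting, metrics on $\MV$ and $E$, and a smooth positive density on $M$.
Stars denote formal adjoints for the resulting unweighted $L^2$-product. For a
real function $h$ put
\[
 \rd_h=e^{-h}\dV e^h=\dV+\rd h|_\MV\wedge,\qquad D_hg=(\rd_hg,\rd_h^*g).
\]
The following is the Bochner inequality of \cite{H1,JYY,JY}. We give the proof
to show that it does not use constant rank.

\begin{prop}\label{boch}
For each open $\Omega\Subset M$ there is $C$ such that, for all real
$h\in C^\infty(\Omega)$ and all $g\in C_c^\infty(\Omega,\Lambda^p)$,
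\[
 \int\mu_p(h)|g|^2\leq2\|D_hg\|^2+C\|g\|^2 .
\]
\end{prop}

\begin{proof}
First let $g$ be supported in a fixed small set with orthonormal frames of $\MV$
and $E$. Put $L_j=X_j+X_jh$ and $A=\sum\omega^j\wedge L_j$, and let $\iota_j$ be
contraction with $X_j$. Then $\rd_h-A$ has order zero and is independent of $h$.
Also $L_j^*=-\bar X_j+\bar X_jh+a_j$, with $a_j$ independent of $h$. From
$\iota_k\circ(\omega^j\wedge)=\delta_{jk}-\omega^j\wedge\iota_k$ we get
\[
 \|Ag\|^2+\|A^*g\|^2=\sum_j\|L_jg\|^2
 +\sum_{j,k}\big([L_j,L_k^*]\iota_kg,\iota_jg\big).
\]
By \eqref{frob},
\[
 [L_j,L_k^*]=2H^e_h(X_j,X_k)-\sum_l\big(d_{jk}^lL_l+e_{jk}^lL_l^*\big)+r_{jk},
\]
where the functions $r_{jk}$ do not depend on $h$. Move each $L_l^*$ to the
other side of the inner product. The terms not involving $H^e_h$ then contribute
at most $C\|g\|(\sum\|L_lg\|+\|g\|)\leq\sum\|L_lg\|^2+C'\|g\|^2$ in modulus.
Diagonalizing $Q^e_h$ at a point gives
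\[
 \re\sum_{j,k}H^e_h(X_j,X_k)\langle\iota_kg,\iota_jg\rangle\geq\mu_p(h)|g|^2 .
\]
Hence $\int\mu_p(h)|g|^2\leq\|D_hg\|^2+C\|g\|^2$. In general, apply this to
$\zeta_\alpha g$, where $\sum\zeta_\alpha^2=1$ near $\overline\Omega$, and use
that $[D_h,\zeta_\alpha]$ is bounded and independent of $h$.
\end{proof}

Now let $\varphi$ be a $q$-convex exhaustion and $c\in\R$. Apply Lemma
\ref{metric} to $K=\{\varphi\leq c\}$ and put
\begin{equation}\label{rho}
 \rho=e^{\lambda c}-e^{\lambda\varphi},\qquad\Omega=\{\rho>0\}=M_c,\qquad
 h=\tau^2/\rho .
\end{equation}
By \eqref{chain}, $\mu_p(h)\geq\tau^2\rho^{-2}\mu_p(e^{\lambda\varphi})$. So for
$p\geq q$ and large $\tau$,
\begin{equation}\label{basic}
 \tau\|\rho^{-1}g\|\leq C\|D_hg\|,\qquad g\in C_c^\infty(\Omega,\Lambda^p),
\end{equation}
with $C$ independent of $\tau$.

\section{Global existence and regularity}\label{s:main}

In this section $\tau\geq2$, the letter $C$ denotes constants independent of
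$\tau$, and $C_\tau$ denotes constants bounded by a fixed power of $\tau$. We
use Friedrichs' lemma \cite[Chapter II]{Ta} in the following form. If $P$ is a
first order differential operator and $u$ has compact support, with
$u,Pu\in W^s$, then the mollifications $u_j$ satisfy $u_j\to u$ and
$Pu_j\to Pu$ in $W^s$.

\subsection{Sobolev regularity on sublevel sets}
Let $\rho\in C^\infty(M)$ be real with $\Omega=\{\rho>0\}\Subset M$. No
regularity of $\partial\Omega$ is assumed. A family of operators on a Hermitian
bundle is called \emph{admissible} if
\begin{equation}\label{adm}
 P_\tau=\tau^{-1}\rho A+\rho^{-1}B_\tau\quad\text{and}\quad
 \|u\|\leq C\|P_\tau u\|\quad(u\in C_c^\infty(\Omega),\ \tau\text{ large}).
\end{equation}
Here $A$ is a first order operator independent of $\tau$, and $B_\tau$ is an
endomorphism that is a Laurent polynomial in $\tau$. The coefficients of both
are smooth on $M$. After adding a complementary bundle, on which $P_\tau$ acts
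as the identity, we may suppose that the bundle is trivial.

Choose real vector fields $Y_1,\dots,Y_m$ spanning $TM$ and put
$Z_i=\rho^2Y_i$. Let $\MH^k$ be the space of $u\in L^2(\Omega)$ whose
derivatives $Z_{i_1}\cdots Z_{i_j}u$, $j\leq k$, are in $L^2(\Omega)$, and let
$|u|_k$ be its natural Hilbert norm.

\begin{lemma}\label{reg}
Let $P=P_\tau$ be admissible and $\tau$ large.
\begin{enumerate}
\item[$(i)$] $C_c^\infty(\Omega)$ is dense in $\{u\in L^2\mid Pu\in L^2\}$ for
the graph norm. So the inequality in \eqref{adm} holds on this space.
\item[$(ii)$] If $\rho^2u\in L^2$ and $Pu=0$, then $u=0$.
\item[$(iii)$] Let $k\geq0$ and let $\tau$ be large in terms of $k$. If
$u\in L^2$ and $Pu\in\MH^k$, then $u\in\MH^k$ and $|u|_k\leq C_\tau|Pu|_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Let $\eta_\nu=\eta(\nu\rho)$, where $\eta$ is smooth, $\eta=0$ on
$(-\infty,1]$ and $\eta=1$ on $[2,\infty)$. These functions have compact support
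in $\Omega$. The endomorphisms
$[P,\eta_\nu]=\tau^{-1}\nu\rho\,\eta'(\nu\rho)[A,\rho]$ are uniformly bounded
and tend to $0$ pointwise. So $\eta_\nu u\to u$ in the graph norm, and
Friedrichs' lemma applies. In the same way $C_c^\infty(\Omega)$ is dense in
$\MH^1$.

$(ii)$ We have $P(\rho^2u)=2\tau^{-1}[A,\rho]\rho^2u$. By $(i)$,
$\|\rho^2u\|\leq C\tau^{-1}\|\rho^2u\|$.

$(iii)$ The case $k=0$ is $(i)$. The first order part of $[Z_i,\rho A]$ is
divisible by $\rho^2$, and $[Z_i,\rho^{-1}B_\tau]$ is smooth on $M$. Hence
\begin{equation}\label{comm}
 [Z_i,P]=\tau^{-1}\sum_jc_{ij}Z_j+b_{i,\tau},
\end{equation}
where the matrices $c_{ij}$ and $b_{i,\tau}$ are smooth on $M$, the former are
independent of $\tau$, and the latter are Laurent polynomials in $\tau$. The
same holds for $Z_i^*=-Z_i-\operatorname{div}Z_i$.

\emph{Step 1: $k=1$.} Let $\MH^{-1}$ be the antidual of $\MH^1$, which is a
space of distributions on $\Omega$. Let $\Delta=\sum Z_i^*Z_i$ be the
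self-adjoint operator with form domain $\MH^1$, and put
$J=(1+\epsilon^2\Delta)^{-1}$ for $0<\epsilon\leq1$. By the spectral theorem,
\begin{equation}\label{res}
 \|Jg\|\leq\|g\|,\qquad|Jg|_1\leq|g|_1,\qquad\epsilon^2|Jg|_1\leq|g|_{-1}.
\end{equation}
Put $f=Pu$ and $u_\epsilon=Ju\in\MH^1$. In the sense of distributions,
\[
 (1+\epsilon^2\Delta)Pu_\epsilon=f+\epsilon^2[\Delta,P]u_\epsilon .
\]
Write $[\Delta,P]=\sum(Z_i^*[Z_i,P]+[Z_i^*,P]Z_i)$. Using \eqref{comm} and
$|aZ_jg|_{-1}\leq C\|a\|_{C^1}\|g\|$, we obtain
\begin{equation}\label{dp}
 |[\Delta,P]u_\epsilon|_{-1}\leq C\tau^{-1}|u_\epsilon|_1+C_\tau\|u\|.
\end{equation}

We claim that $v=Pu_\epsilon-J(f+\epsilon^2[\Delta,P]u_\epsilon)$ vanishes for
small $\epsilon$. We know that $\rho v\in L^2$ and $(1+\epsilon^2\Delta)v=0$.
Since $\Delta$ is elliptic in $\Omega$, $v$ is smooth. Pairing the equation with
$\zeta^2v$, where $\zeta=\rho\eta_\nu$, gives
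\[
 \|\zeta v\|^2+\epsilon^2\sum_i\|Z_i(\zeta v)\|^2
 =\epsilon^2\sum_i\|(Z_i\zeta)v\|^2\leq C\epsilon^2\|\rho v\|^2,
\]
with $C$ independent of $\nu$. Letting $\nu\to\infty$ proves the claim.

By \eqref{res} and \eqref{dp}, we now have $Pu_\epsilon\in\MH^1$ and
\[
 |Pu_\epsilon|_1\leq|f|_1+C\tau^{-1}|u_\epsilon|_1+C_\tau\|u\|.
\]
In particular $PZ_iu_\epsilon=Z_iPu_\epsilon-[Z_i,P]u_\epsilon\in L^2$. Applying
$(i)$ to $Z_iu_\epsilon$ yields
\[
 |u_\epsilon|_1\leq C|f|_1+C\tau^{-1}|u_\epsilon|_1+C_\tau\|u\|.
\]
For large $\tau$ the middle term is absorbed. Since $\|u\|\leq C\|f\|$ and
$u_\epsilon\to u$ in $L^2$, the case $k=1$ follows.

\emph{Step 2: induction.} Assume $(iii)$ for some $k\geq1$ and all admissible
families. Let $f=Pu\in\MH^{k+1}$, so that $u\in\MH^k$. By \eqref{comm}, the
vector $U=(Z_iu)_i\in L^2$ satisfies
\[
 \big(P\otimes\mathrm{Id}+\tau^{-1}(c_{ij})\big)U=(Z_if-b_{i,\tau}u)_i\in\MH^k .
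\]
The family on the left is admissible, being a perturbation of
$P\otimes\mathrm{Id}$ of norm $O(\tau^{-1})$. Hence $U\in\MH^k$ and
$|U|_k\leq C_\tau|f|_{k+1}$.
\end{proof}

For the rest of the section, $\varphi$ is a $q$-convex exhaustion. We write
$\|\cdot\|_s$ for the $W^s$-norm of sections supported in a fixed compact set.

\begin{prop}\label{hom}
Let $c\in\R$ and let $\rho$ be as in \eqref{rho}. For large $\tau$ there are
linear operators $K^\tau$ that take forms of degree $p\geq q$ on $M$ to forms of
degree $p-1$ on $M_c$, with the following properties. Let $k\geq1$ and let
$\tau$ be large in terms of $k$.
\begin{enumerate}
\item[$(i)$] $K^\tau:W^s_{loc}(M)\to W^s_{loc}(M_c)$ is continuous for
$|s|\leq k$. Moreover $K^\tau f=0$ if $f=0$ near $\overline{M_c}$.
\item[$(ii)$] $f=\dV K^\tau f+K^\tau\dV f$ on $M_c$ for
$f\in W^{1-k}_{loc}(M)$.
\item[$(iii)$] Let $\zeta\in C_c^\infty(M_c)$, let $S\subseteq M_c$ be compact,
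and let $|s|\leq k$. For $f\in W^s$ supported in $S$,
\[
 \|\zeta K^\tau f\|_s\leq C_\tau
 \exp\Big(\tau^2\big(\max_{\supp\zeta}\rho^{-1}-\min_S\rho^{-1}\big)\Big)\|f\|_s .
\]
\end{enumerate}
\end{prop}

\begin{proof}
Write $D=D_h$ with $h=\tau^2/\rho$. The operator
$\Box=D^*D=\rd_h^*\rd_h+\rd_h\rd_h^*$ commutes with $\rd_h$. In each degree
$p\geq q$ put $Rw=\tau^{-1}D(\rho w)$ and
\[
 P(y,w)=(Rw-y,\ R^*y),\qquad
 y\in\Lambda^{p+1}\oplus\Lambda^{p-1},\quad w\in\Lambda^p .
\]
Since $\rd h=-\tau^2\rho^{-2}\rd\rho$, the operator $P$ has the form
\eqref{adm}. Let $P(y,w)=(g_1,g_2)$ with $y,w\in C_c^\infty(\Omega)$. Then
$\|y\|^2=(w,g_2)-(g_1,y)$, and \eqref{basic} gives
$\|w\|\leq C\|Rw\|\leq C(\|y\|+\|g_1\|)$. So
$\|y\|+\|w\|\leq C(\|g_1\|+\|g_2\|)$, and $P$ is admissible.

It is also formally self-adjoint. By Lemma \ref{reg}$(i)$ its closure is
self-adjoint and has a bounded self-adjoint inverse $G$. By Lemma
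\ref{reg}$(iii)$, $G$ is bounded on $\MH^k$ with norm at most $C_\tau$.

For a smooth $p$-form $g$ on $M$, write $G(0,\tau^{-1}\rho g)=(y,w)$ and put
$Ng=\tau^{-1}\rho w$. Then $y=DNg$ and $\Box Ng=g$, and both $Ng$ and $DNg$ lie
in $\MH^1$. Take $g=e^{-h}f$ with $f$ smooth on $M$. Both $g$ and
$\rd_hg=e^{-h}\dV f$ extend by zero to smooth forms on $M$. The form
$v=\rd_hNg-N\rd_hg$ lies in $\MH^1$ and satisfies $\Box v=0$. Hence, in degree
$p+1$,
\[
 P(Dv,\tau\rho^{-1}v)=0,\qquad\rho^2\cdot(Dv,\tau\rho^{-1}v)\in L^2 ,
\]
and $v=0$ by Lemma \ref{reg}$(ii)$. Thus
$g=\rd_h\rd_h^*Ng+\rd_h^*N\rd_hg$. This is the identity in $(ii)$, for smooth
$f$ and
\[
 K^\tau f=e^h\rd_h^*N(e^{-h}f).
\]

Let $\beta=e^{-1/\rho}$ on $\Omega$ and $\beta=0$ elsewhere. Multiplication by
$\beta$ is bounded from $W^k$ to $\MH^k$. It is also bounded from $\MH^k$ to
$W^k$, after extension by zero. Indeed $Y_i=\rho^{-2}Z_i$, and the derivatives
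of $\eta_\nu\beta$ of order at most $k$ are $O(\rho^{2k})$ uniformly in $\nu$.
Regard a neighborhood of $\overline\Omega$ as an open subset of a closed
manifold. There $\beta G\beta$ is symmetric on $L^2$ and has norm at most
$C_\tau$ on $W^k$. By duality and interpolation, the same bound holds on $W^s$
for $|s|\leq k$. Finally,
\[
 K^\tau f=\beta^{-1}e^h\,\mathrm{pr}\,(\beta G\beta)
 \big(0,\ \tau^{-1}\rho\,\beta^{-1}e^{-h}f\big),
\]
where $\mathrm{pr}$ is the projection to $\Lambda^{p-1}$. The function
$\beta^{-1}e^{-h}=e^{-(\tau^2-1)/\rho}$ extends smoothly by zero, which gives
$(i)$. Then $(ii)$ follows by density. For $(iii)$, cut off the two multipliers
to a small neighborhood of $S$ and to $\supp\zeta$ respectively. For the first,
use the neighborhood of $S$ of radius $\tau^{-2}$, on which $h\geq\min_Sh-C$.
Each derivative of $e^{\pm h}$ or of the cutoff costs only a factor $C\tau^2$.
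\end{proof}

\subsection{Approximation of closed forms}
Fix $p\geq q$. Let $\mathcal Z^s(U)$ be the Fr\'echet space of closed forms in
$W^s_{loc}(U,\Lambda^{p-1})$. Note that $\rho^{-1}$ is a strictly increasing
function of $\varphi$. So the exponent in Proposition \ref{hom}$(iii)$ is
negative when $\max_{\supp\zeta}\varphi<\min_S\varphi$. The use of growing
weights for approximation goes back to H\"ormander \cite{H2}.

\begin{lemma}\label{runge}
If $b\leq c$ and $s\leq t$, then $\mathcal Z^t(M_c)$ has dense image in
$\mathcal Z^s(M_b)$.
\end{lemma}

\begin{proof}
Let $u\in\mathcal Z^s(M_b)$ and $\zeta\in C_c^\infty(M_b)$. Choose
$\chi\in C_c^\infty(M_b)$ equal to $1$ near
$\{\varphi\leq\max_{\supp\zeta}\varphi\}$, and put $g=\chi u$. Then
$\dV g=\rd\chi|_\MV\wedge u$ lies in $W^s$ and is supported in $\supp\rd\chi$.
Take the operators $K^\tau$ for $M_c$, with $k\geq|s|+|t|+1$. By Proposition
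\ref{hom}$(iii)$, $\|\zeta K^\tau\dV g\|_s\leq C_\tau e^{-\delta\tau^2}$ for
some $\delta>0$. Fix $\tau$ for which this is as small as desired.

Let $g_j$ be mollifications of $g$. The forms $g_j-K^\tau\dV g_j$ belong to
$\mathcal Z^t(M_c)$ by Proposition \ref{hom}$(i)$ and $(ii)$. After
multiplication by $\zeta$, they converge in $W^s$ to
$\zeta u-\zeta K^\tau\dV g$.
\end{proof}

A distribution may have unbounded order on $M$, so we need an approximation in
which the error is more regular than the form itself.

\begin{lemma}\label{dist}
Let $a<b<c$ and $\epsilon>0$, and let $u\in\mathcal D'(M_b,\Lambda^{p-1})$ be
closed. There is a closed $u'\in\mathcal D'(M_c,\Lambda^{p-1})$ with
$\|u-u'\|_{L^2(M_a)}<\epsilon$.
\end{lemma}

\begin{proof}
Choose $a<a'<b'<b$ and the following cutoff functions:
\begin{itemize}
\item $\zeta_1\in C_c^\infty(M_{a'})$, equal to $1$ on $M_a$;
\item $\chi\in C_c^\infty(M_{b'})$, equal to $1$ near $\{\varphi\leq a'\}$;
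\item $\zeta_2\in C_c^\infty(M_{c+1})$, equal to $1$ on $M_c$.
\end{itemize}
Let $g$ be a compactly supported distribution equal to $u$ near
$\overline{M_{b'}}$, say $g\in W^{-m}$ with $m\geq0$. A Littlewood--Paley
decomposition in charts gives $g=\sum_{j\geq0}g_j$, where the $g_j$ are smooth,
are supported in a fixed compact set, and satisfy
$\|g_j\|_t\leq C_t2^{j(t+m)}$ for all real $t$.

Let $\rho$ and $K^\tau$ be associated with $M_{c+1}$. Put
\[
 \delta=\min_{\supp\rd\chi}\rho^{-1}-\max_{\supp\zeta_1}\rho^{-1}>0,\qquad
 \Gamma=\max_{\supp\zeta_2}\rho^{-1},\qquad\kappa=(m+2)/\delta .
\]
Fix an integer $k$ with $(k-m-1)\log2>\kappa\Gamma$. Fix also one operator
$\widetilde K$ for $M_{b'}$ that satisfies Proposition \ref{hom} for this $k$.
The forms $u_j=g_j-\widetilde K\dV g_j$ are closed on $M_{b'}$. Their sum
converges in $W^{-k}_{loc}(M_{b'})$ to $g-\widetilde K\dV g=u$. Hence
$f_j=\dV(\chi u_j)=\rd\chi|_\MV\wedge u_j$ is closed on $M$, and
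\[
 \sum_jf_j=\dV(\chi u),\qquad\|f_j\|_t\leq C2^{j(t+m+1)}\quad(|t|\leq k).
\]

For large $\sigma$, put $\tau_j^2=\sigma^2+\kappa j$ and $v_j=K^{\tau_j}f_j$.
Then $\dV v_j=f_j$. By Proposition \ref{hom}$(iii)$ there are $C$ and $N$,
independent of $j$ and $\sigma$, with
\begin{align*}
 \|\zeta_1v_j\|_0&\leq C\tau_j^Ne^{-\delta\sigma^2}e^{-(m+2)j}2^{(m+1)j},\\
 \|\zeta_2v_j\|_{-k}&\leq C\tau_j^Ne^{\Gamma\sigma^2}e^{\kappa\Gamma j}
 2^{-(k-m-1)j}.
\end{align*}
Both bounds are summable in $j$, and the sum of the first tends to $0$ as
$\sigma\to\infty$. So $u'=\chi u-\sum v_j$ has the required properties for large
$\sigma$.
\end{proof}

\subsection{The global existence theorem}
We use the abstract Mittag-Leffler theorem \cite[Chapter II, \S3.5]{B}: if
$F_0\leftarrow F_1\leftarrow\cdots$ are nonempty complete metric spaces and the
maps are continuous with dense image, then $\varprojlim F_j$ has dense image in
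$F_0$.

\begin{proof}[Proof of Theorem \ref{main}]
Apply this to $F_j=\mathcal Z^{s+j}(M_{c+j})$, using Lemma \ref{runge}. The
limit consists of the smooth closed forms on $M$. This proves $(ii)$ for
$W^s_{loc}$. Since $s$ is arbitrary, it also proves $(ii)$ for $C^\infty$.

For $(i)$, let $f$ be closed. Put $s_j=s$ if $\mathscr F=W^s_{loc}$, and $s_j=j$
if $\mathscr F=C^\infty$. The affine spaces
\[
 F_j=\{u\in W^{s_j}_{loc}(M_j,\Lambda^{p-1})\mid\dV u=f\}
\]
are nonempty by Proposition \ref{hom}. By Lemma \ref{runge}, the restriction
$F_{j+1}\to F_j$ has dense image. Any element of $\varprojlim F_j$ is a solution
in $\mathscr F$.

Finally let $f\in\mathcal D'$. It has finite order near each $\overline{M_j}$,
so Proposition \ref{hom} gives a solution on each $M_j$. Suppose that a solution
$u_j$ on $M_j$ has been chosen, and let $\tilde u$ be any solution on $M_{j+1}$.
Apply Lemma \ref{dist} to $u_j-\tilde u$ and put $u_{j+1}=\tilde u+u'$. We may
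arrange that $\|u_{j+1}-u_j\|_{L^2(M_{j-1})}<2^{-j}$. The $u_j$ then converge on
every sublevel set to a distribution solution.
\end{proof}

\section{Structures of non-constant rank}\label{s:rank}

\subsection{Local integrability}
The next proof uses rescaling, as in the $L^2$ proof of the
Newlander--Nirenberg theorem \cite[\S5.7]{H3}. We treat the scale as one more
variable.

\begin{proof}[Proof of Corollary \ref{int}]
In a chart centered at a given point, $Q^e_{|x|^2}$ is positive definite at the
origin, and hence nearby. By \eqref{chain}, $-\log(r^2-|x|^2)$ is a $1$-convex
exhaustion of a small ball. So Theorem \ref{main} shows that the smooth complex
is locally exact in positive degrees. This gives the resolution and the
vanishing statement.

Write $X_j=\sum a_j^\nu(x)\partial_{x_\nu}$ and
$\nabla_{X_j}=X_j+\Gamma_j(x)$. Near the origin of $(x,\epsilon)$-space put
\[
 \widetilde X_j=\sum_\nu a_j^\nu(\epsilon x)\partial_{x_\nu},\qquad
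 \widetilde\nabla_j=\widetilde X_j+\epsilon\Gamma_j(\epsilon x).
\]
These satisfy the same bracket relations as before, with each structure function
$c(x)$ replaced by $\epsilon c(\epsilon x)$. So they define a complex Frobenius
structure $\widetilde\MV$ with a flat connection.

Let $\ell(x)$ be a complex linear form with $X_j\ell(0)=0$ for all $j$. Then
$\rd_{\widetilde\MV}\ell=\epsilon f$ with $f$ smooth, and $f$ is closed because
$\widetilde X_j\epsilon=0$. Solve $\rd_{\widetilde\MV}u=f$ smoothly near the
origin. For small fixed $\epsilon\neq0$, the function
$\ell(x)-\epsilon^2u(x/\epsilon,\epsilon)$ is annihilated by $\MV$ near $0$. Its
differential at $0$ is $\ell+O(\epsilon)$. Letting $\ell$ run through a basis
gives a full set of first integrals.

Likewise, a constant section $v$ of $E$ satisfies
$\rd_{\widetilde\MV}v=\epsilon f$ with $f$ smooth and closed. If
$\rd_{\widetilde\MV}u=f$, then $v-\epsilon u(x/\epsilon,\epsilon)$ is parallel
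and equals $v+O(\epsilon)$ at $0$.
\end{proof}

\subsection{Failure of the pointwise condition}

\begin{proof}[Proof of Theorem \ref{ex}]
Let $\Sigma=\R^2_{x,t}\setminus\{x\leq0,\ t=0\}$ and
$M=\Sigma\times S^1_r\times S^1_\theta\times\R^2_{y,s}$, where
$S^1=\R/2\pi\mathbb Z$. Put $g(y)=e^{-1/y^4}$, with $g(0)=0$. Let $\MV$ be
spanned by
\[
 X_1=\partial_x+iy^2\partial_r,\qquad X_2=\partial_t,\qquad
 X_3=\partial_\theta+g(y)\partial_s .
\]
These fields and their conjugates commute, so \eqref{frob} holds with zero
coefficients.

\emph{Convexity.} As $\Sigma$ is diffeomorphic to $\R^2$, it has an exhaustion
$\psi$ whose only critical point is a nondegenerate minimum $o$. Put
$\varphi=\psi+y^2+s^2$. Over $o$, the form $Q_\varphi$ is positive on the span
of $X_1,X_2$. This has codimension one in $\MV$, so the condition for $q=2$
holds there. At a point of $\MK_\varphi$ not over $o$, the space
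$\MV\cap\ker\rd\varphi$ has dimension $2$, and we need one positive direction in
it. We must have $y\neq0$, since otherwise $X_1$ and $X_2$ are both real at the
point. The real vector $X_3$ lies in $\ker\rd\varphi$, and
$Q_\varphi(X_3)=2g(y)^2>0$. So $\varphi$ is $2$-convex in the pointwise sense.

\emph{The form.} Let $H\in C^\infty(\Sigma)$ be a function of $\arg(x+it)$,
equal to $0$ for $\arg\leq-\pi/4$ and to $1$ for $\arg\geq\pi/4$. The function
\[
 F=\sum_{k\geq1}e^{-\sqrt k}\,e^{-k(y^2x+ir)}
\]
is smooth on $\{x>0\}$ and is annihilated by $\MV$. Since $\rd H$ is supported
in $\{x>0\}$, the form $f=F\,\rd H\wedge\rd\theta|_\MV$ is smooth and closed on
$M$. Suppose that $\dV u=f$ for a distribution $u$, and put $u_j=u(X_j)$. Then
\begin{equation}\label{eqs}
 X_ju_3-X_3u_j=F\,X_jH,\qquad j=1,2 .
\end{equation}

\emph{The obstruction.} Fix $\kappa\in C_c^\infty((2,3))$ with integral $1$. For
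$w\in\mathcal D'(M)$ define $\Pi_kw\in\mathcal D'(\Sigma)$ by
\[
 \Pi_kw=\frac{e^{\sqrt k}}{4\pi^2}\int w\,e^{k(y^2x+ir)}\,
 k^{1/4}\kappa(k^{1/4}y)\,\kappa(s)\,\rd y\,\rd s\,\rd r\,\rd\theta .
\]
Then $\Pi_kX_1=\partial_x\Pi_k$, $\Pi_kX_2=\partial_t\Pi_k$ and
$\Pi_k(F\,X_jH)=X_jH$. On the support of the integrand,
$4\sqrt k\leq ky^2\leq9\sqrt k$ and $g(y)\leq e^{-k/81}$. Each derivative of the
kernel, or of its product with $g$, costs only a power of $k$. So for every
fixed $w$,
\[
 \Pi_kX_3w\to0\ \text{ in }\mathcal D'(\Sigma),\qquad
 \Pi_kw\to0\ \text{ in }\mathcal D'(\Sigma\cap\{x<-1\}).
\]

By \eqref{eqs}, $\rd(\Pi_ku_3-H)\to0$ on $\Sigma$. As $\Sigma$ is connected,
every test function $\gamma$ of integral zero is the divergence of a compactly
supported vector field. Hence $\langle\Pi_ku_3-H,\gamma\rangle\to0$. Choose
$\gamma$ supported in $\{x<-1\}$, with integral $1$ over $\{t>0\}$ and $-1$ over
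$\{t<0\}$. Then $\langle\Pi_ku_3,\gamma\rangle\to0$ while
$\langle H,\gamma\rangle=1$, a contradiction.
\end{proof}

\section{The leafwise Dolbeault complex}\label{s:fol}

Let $(M,\MF)$ be a complex foliation, with charts $(z,y)\in\C^n\times\R^d$. Take
$\MV=T^{0,1}\MF$ and $E$ trivial. Then $\dV=\bar\partial$ is the leafwise
Cauchy--Riemann operator, and $Q_\varphi$ is the leafwise Levi form.
Plurisubharmonicity (psh) always refers to the leaves, and $\MO(W)$ is the space
of smooth leafwise holomorphic functions on an open set $W$. A set is
\emph{saturated} if it is a union of leaves.

Call $W$ \emph{complete} if it has a smooth strictly psh exhaustion. By Theorem
\ref{main}, $H^{0,p}_\MF(W)=0$ for complete $W$ and $p\geq1$. This is one
implication of Theorem \ref{conv}.

An \emph{elementary functional at $x$} is either $\delta_x-\delta_{x'}$ with
$x'\neq x$, or $f\mapsto\bar Xf(x)$ with $0\neq X\in\MV_x$. We call $x$
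\emph{regular} if no elementary functional at $x$ annihilates $\MO(M)$. We first
show that the vanishing of cohomology, together with regularity of all points,
characterizes completeness. We then show that regularity is automatic when the
leaves are closed and Stein.

\subsection{Separation and holomorphic hulls}
Below, $\chi$ denotes a smooth convex nondecreasing function that vanishes near
$-\infty$.

\begin{lemma}\label{oka}
Let $W$ be complete.
\begin{enumerate}
\item[$(i)$] Let $\sigma:W\to[-\infty,\infty)$ be continuous, and smooth and psh
where it is finite. Then $W'=\{\sigma<0\}$ is complete, and $\MO(W)$ is dense in
$\MO(W')$.
\item[$(ii)$] No elementary functional supported in $W$ annihilates $\MO(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi\geq0$ be a strictly psh exhaustion of $W$.

$(i)$ If $\chi(t)\to\infty$ as $t\uparrow0$, then $\varphi+\chi(\sigma)$
exhausts $W'$. Given a compact $S\subseteq W'$ and $c>\max_S\varphi$, choose
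instead $\chi$ on $\R$ with $\chi(\sigma)=0$ on $S$ and $\chi(0)>c$. Then
$\varphi+\chi(\sigma)$ is a strictly psh exhaustion of $W$, and
$S\subseteq\{\varphi+\chi(\sigma)<c\}\subseteq W'$. Apply Theorem
\ref{main}$(ii)$.

$(ii)$ Take disjoint charts $(z^i,y^i)$ centered at the one or two points of the
support. Take cutoffs $\zeta_i\geq0$ in these charts, equal to $1$ near the
centers. For large $C$, the function
$\sigma=C\varphi+\sum\zeta_i\log(|z^i|^2+|y^i|^2)$ satisfies the hypothesis of
$(i)$. The set $\{\sigma<0\}$ contains the centers and lies in the union of the
charts. Now approximate locally constant functions and the coordinates $z^i$.
\end{proof}

Let $\mathcal E'_p(W)$ be the dual of $C^\infty(W,\Lambda^p)$, and let
$\rb:\mathcal E'_{p+1}\to\mathcal E'_p$ be the transpose of $\bar\partial$. It
commutes with multiplication by functions in $\MO(W)$.

\begin{lemma}\label{dual}
Suppose that $H^{0,p}_\MF(W)=0$ for all $p\geq1$. For each compact
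$K\subseteq W$ and each $N$, there are a compact $K'\subseteq W$ and an $N'$
with the following property. Let $v\in\mathcal E'_p(W)$ have support in $K$ and
order at most $N$. Assume that $v$ annihilates $\MO(W)$ if $p=0$, and that
$\rb v=0$ if $p\geq1$. Then $v=\rb w$, where $w$ has support in $K'$ and order
at most $N'$.
\end{lemma}

\begin{proof}
In both cases $v$ annihilates the closed $p$-forms. The operator $\bar\partial$
has closed range, so it is open onto its range. Thus, for a compact neighborhood
$K_1$ of $K$, there are $K'$, $N'$ and $C$ with
\[
 \inf_{\bar\partial u'=\bar\partial u}\|u'\|_{C^N(K_1)}
 \leq C\|\bar\partial u\|_{C^{N'}(K')} .
\]
It follows that $|v(u)|\leq C_v\|\bar\partial u\|_{C^{N'}(K')}$, and the
Hahn--Banach theorem gives $w$.
\end{proof}

Let $\widehat K$ denote the $\MO(M)$-hull of $K$. The next argument is a dual
form, with control of supports, of the Koszul argument used for cohomological
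Stein criteria (compare \cite{L}).

\begin{lemma}\label{hull}
Suppose that $H^{0,p}_\MF(M)=0$ for all $p\geq1$. For each compact $K$ there is
a compact $K^*\supseteq K$ that contains every regular point of $\widehat K$.
\end{lemma}

\begin{proof}
Starting from $(K_0,N_0)=(K,0)$, apply Lemma \ref{dual} repeatedly to get
increasing pairs $(K_p,N_p)$, and put $K^*=K_n$. Suppose that
$x\in\widehat K\setminus K^*$ is regular. By the Hahn--Banach theorem there is a
measure $\mu$ on $K$ with $\mu(f)=f(x)$ for all $f\in\MO(M)$. By regularity and
compactness there is $F\in\MO(M)^m$ with $F(x)=0$ and with no zero on $K^*$.

Put $w_0=\mu$. Lemma \ref{dual}, applied to components, gives successively
$w_p\in\mathcal E'_p\otimes\Lambda^p\C^m$, with support in $K_p$ and order at
most $N_p$, such that
\[
 \rb w_{p+1}=F\wedge w_p\quad(0\leq p\leq n),\qquad w_{n+1}=0 .
\]
Indeed, $F\mu$ annihilates $\MO(M)$, and
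$\rb(F\wedge w_p)=F\wedge F\wedge w_{p-1}=0$ for $p\geq1$.

Let $\iota$ be contraction with $\bar F/|F|^2$, defined near $K^*$, so that
$F\wedge\iota a+\iota(F\wedge a)=a$. We construct
$a_{p+1}\in\mathcal E'_{p+1}\otimes\Lambda^p\C^m$, supported in $K^*$, with
\[
 F\wedge(w_p-\rb a_{p+1})=0 ,
\]
by descending induction from $a_{n+1}=0$. Given $a_{p+1}$ with $p\geq1$, put
$a_p=\iota(w_p-\rb a_{p+1})$. Then $w_p=\rb a_{p+1}+F\wedge a_p$, and applying
$\rb$ gives $F\wedge w_{p-1}=F\wedge\rb a_p$. For $p=0$ we obtain
$\mu=\rb a_1$. Hence $1=\mu(1)=a_1(\bar\partial1)=0$, a contradiction.
\end{proof}

\begin{prop}\label{char}
A complex foliation is complete if and only if $H^{0,p}_\MF(M)=0$ for all
$p\geq1$ and every point is regular.
\end{prop}

\begin{proof}
Necessity follows from Theorem \ref{main} and Lemma \ref{oka}$(ii)$. Conversely,
Lemma \ref{hull} shows that hulls of compact sets are compact. Exhaust $M$ by
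compact sets $K_j=\widehat K_j\subseteq K_{j+1}^\circ$. For each $j$, choose
finitely many $f_{ji}\in\MO(M)$ with $|f_{ji}|<1$ on $K_j$ and
$\max_i|f_{ji}|>1$ on $K_{j+2}\setminus K_{j+1}^\circ$. For large $m_j$, the
function $\varphi_j=\sum_i|f_{ji}|^{2m_j}$ exceeds $j$ on the latter set and has
$C^j(K_j)$-norm less than $2^{-j}$. So $\sum\varphi_j$ is a smooth psh
exhaustion.

By regularity there are countably many $g_l\in\MO(M)$ whose leafwise
differentials span at every point. Adding $\sum\epsilon_l|g_l|^2$, with rapidly
decreasing $\epsilon_l>0$, makes the exhaustion strictly psh.
\end{proof}

\subsection{Foliations with closed Stein leaves}
We need three geometric lemmas. The first holds for any complex foliation.

\begin{lemma}\label{log}
Let $A\subseteq M$ be closed and saturated. There is a continuous function
$\ell_A:M\to[-\infty,\infty)$ that equals $-\infty$ exactly on $A$, is smooth
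off $A$, and has bounded Levi form on $K\setminus A$ for every compact $K$.
\end{lemma}

\begin{proof}
Take a locally finite cover by product charts with connected plaques, and a
subordinate partition of unity $\zeta_i$. In the $i$-th chart, $A$ is given by
$y\in A_i$. Let $\ell_i(y)$ be smooth off $A_i$ and within $1$ of
$\log\min\{1,\operatorname{dist}(y,A_i)\}$. The transverse transition maps are
locally bi-Lipschitz, so $\ell_i-\ell_j$ is bounded near each point of an
overlap. Put $\ell_A=\sum\zeta_i\ell_i$. In the $j$-th chart,
$\ell_A=\ell_j+\sum\zeta_i(\ell_i-\ell_j)$, and leafwise derivatives fall only
on the $\zeta_i$.
\end{proof}

The next lemma is a Baire argument in the spirit of Epstein's hierarchy
\cite{Ep}.

\begin{lemma}\label{baire}
Suppose that all leaves are closed. Then they are embedded submanifolds. For
each nonempty closed saturated set $A$, there is an open saturated set $O$ with
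$A\cap O\neq\emptyset$ and the following property. For each leaf
$L\subseteq A\cap O$ there is a real $b\in C^\infty(O)$ whose restriction to
$A\cap O$ is nonnegative, constant on leaves, and zero exactly on $L$.
\end{lemma}

\begin{proof}
A closed leaf meets a transversal in a closed countable set. If nonempty, this
set has an isolated point by Baire's theorem. By holonomy transport all its
points are isolated. So leaves are embedded, and each meets a compact subset of
a transversal in finitely many points.

Let $T$ be an open transverse disc that meets $A$ and is relatively compact in a
larger transversal. For $y\in T$, let $\nu(y)<\infty$ be the number of points in
which the leaf through $y$ meets $T$. By holonomy transport, $\nu$ is lower
semicontinuous. By Baire's theorem it is bounded on a nonempty open subset of
$A\cap T$. Let $y_0$ be a point of that subset where $\nu$ takes its maximum
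$k$.

On a small neighborhood $T'$ of $y_0$ in $T$ there are holonomy maps
$h_1=\mathrm{id},h_2,\dots,h_k$ with disjoint images in $T$. For
$y\in A\cap T'$, the points $h_i(y)$ are all the points of its leaf in $T$.
Hence this leaf meets $T'$ only at $y$.

Let $O$ be the union of the leaves that meet $T'$. Let $\pi:A\cap O\to T'$ send
a point to the intersection of its leaf with $T'$. Locally $\pi$ is the
restriction of a smooth holonomy projection. So $|\pi-\pi(L)|^2$ extends
smoothly to $O$ by a partition of unity.
\end{proof}

Part $(i)$ below is a foliated analogue of Siu's neighborhood theorem \cite{S},
proved with logarithmic poles as in \cite{D}.

\begin{lemma}\label{nbhd}
Suppose that all leaves are closed and Stein.
\begin{enumerate}
\item[$(i)$] A compact subset $S$ of a leaf $L$ has a complete neighborhood
inside any given open set $O\supseteq L$.
\item[$(ii)$] For each compact $K\subseteq M$, some $\psi\in C^\infty(M)$ is
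strictly psh near $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a leaf $L$, let $\sigma_L\in C^\infty(M)$ extend a strictly psh exhaustion
of $L$. It is strictly psh on a neighborhood of $L$.

$(i)$ Let $c>\max_S\sigma_L$. Let $N\subseteq O$ be a compact neighborhood of
$L\cap\{\sigma_L\leq c\}$ on which $\sigma_L$ is strictly psh. For large
$\lambda$, the function $\ell_L+\lambda\sigma_L$ is psh on $N\setminus L$. The
compact set $\partial N\cap\{\sigma_L\leq c\}$ misses $L$. So we can choose
$\chi$ such that $\varphi=\sigma_L+\chi(\ell_L+\lambda\sigma_L)>c$ on
$\partial N$. Then $N^\circ\cap\{\varphi<c\}$ contains $S$ and is exhausted by
$(c-\varphi)^{-1}$.

$(ii)$ Call a closed saturated set $A$ \emph{bad} if no smooth function has
positive definite Levi form at all points of $A\cap K$. Since $K$ is compact,
the intersection of a chain of bad sets is bad. If $M$ is bad, Zorn's lemma
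gives a minimal bad set $A$, necessarily nonempty. Take $O$ from Lemma
\ref{baire}. By minimality, some $\psi_0$ has positive definite Levi form on
$(A\setminus O)\cap K$.

Let $x\in A\cap O\cap K$, let $L$ be its leaf, and let $b$ be as in Lemma
\ref{baire}. Choose $0\leq\zeta\in C_c^\infty(O)$, equal to $1$ near $L\cap K$
and supported where $\sigma_L$ is strictly psh. On the compact set
$A\cap K\cap\supp\rd\zeta$ we have $b\geq\epsilon$ for some $\epsilon>0$. Let
$0\leq\beta\in C_c^\infty((-\epsilon,\epsilon))$ with $\beta(0)=1$, and put
$\psi_x=\zeta\beta(b)\sigma_L$. At the points of $A\cap K$ the Levi form of
$\psi_x$ is $\zeta\beta(b)Q_{\sigma_L}$. It is therefore semipositive there, and
positive definite at $x$.

The points of $A\cap K$ where $Q_{\psi_0}$ is not positive definite form a
compact subset of $O$. So a large multiple of a finite sum of the $\psi_x$,
added to $\psi_0$, shows that $A$ is not bad. This is a contradiction.
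\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
Assume that $H^{0,p}_\MF(M)=0$ for all $p\geq1$. By Proposition \ref{char}, it
suffices to show that every point is regular. Suppose not, and let $A$ be the
closure of the union of the leaves that contain a non-regular point. This set is
closed and saturated. Take $O$ from Lemma \ref{baire}. Then $A\cap O$ contains a
leaf $L$ with a non-regular point $x$.

Let $v$ be an elementary functional at $x$ that annihilates $\MO(M)$. Its
support consists of non-regular points, so it lies in $A$. By Lemma \ref{dual},
$v=\rb w$ with $w\in\mathcal E'_1(M)$. Put $K=\supp w$, and let
$\Omega\Subset M$ be an open neighborhood of the set $K^*$ of Lemma \ref{hull}.

\emph{Step 1. For every open $U\supseteq A\cap\overline\Omega$ there is
$w'\in\mathcal E'_1(U)$ with $\rb w'=v$.}

Put $\ell=\ell_A$. By Lemmas \ref{log} and \ref{nbhd}$(ii)$, there is a smooth
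$\psi$ such that both $\psi+\ell$ and $\psi-\ell$ are strictly psh on
$\overline\Omega\setminus A$. Choose $R$ with
$\overline\Omega\cap\{\psi+\ell<-R\}\subseteq U$. Let
$\zeta\in C_c^\infty(M\setminus A)$ equal $1$ near the compact set
$\overline\Omega\cap\{\psi+\ell\geq-R\}$. The support $S$ of $\zeta w$ is
compact in $\Omega\setminus A$. Since $v$ vanishes off $A$, the distribution
$\rb(\zeta w)$ is supported in $S\cap\{\psi+\ell<-R\}$.

Let $R'>\max_S(\psi-\ell)$. The compact set
$S'=\partial\Omega\cap\{\psi-\ell\leq R'\}$ misses $A$ and $K^*$. Its points are
therefore regular, and by Lemma \ref{hull} it misses $\widehat K$. So there is a
finite sum $\phi=\sum|f_i|^2$, with $f_i\in\MO(M)$, such that $\phi<1$ on $K$
and $\phi>1$ on $S'$. The open set
\[
 W=\Omega\cap\{\psi-\ell<R'\}\cap\{\phi<1\}
\]
contains $S$. It is complete, with exhaustion
$(R'-\psi+\ell)^{-1}+(1-\phi)^{-1}$.

By Lemma \ref{oka}$(i)$, $W'=W\cap\{\psi+\ell<-R\}$ is complete and $\MO(W)$ is
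dense in $\MO(W')$. Now $\rb(\zeta w)$ is supported in $W'$ and annihilates
$\MO(W)$, so it annihilates $\MO(W')$. Theorem \ref{main} and Lemma \ref{dual}
give $w_1\in\mathcal E'_1(W')$ with $\rb w_1=\rb(\zeta w)$. Take
$w'=(1-\zeta)w+w_1$.

\emph{Step 2. The contradiction.}

By Lemma \ref{nbhd}$(i)$, the compact set $L\cap\overline\Omega$ has a complete
neighborhood $W_0\subseteq O$, with exhaustion $\varphi_0$. Choose
$\zeta\in C_c^\infty(W_0)$ equal to $1$ near $L\cap\overline\Omega$ and equal to
$0$ near $\supp v\setminus L$. There is $f\in\MO(W_0)$ with $v(\zeta f)\neq0$.
This follows from Lemma \ref{oka}$(ii)$ if $\supp v\subseteq L$, and otherwise
$f=1$ will do.

Let $b$ be the function attached to $L$ by Lemma \ref{baire}. On the compact set
$A\cap\overline\Omega\cap\supp\rd\zeta$ we have $b\geq\epsilon$ for some
$\epsilon>0$. The sets
\[
 A_0=L\cap W_0,\qquad A_1=A\cap W_0\cap\{b\geq\epsilon\}
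\]
are disjoint, closed in $W_0$, and saturated for the foliation of $W_0$. Choose
disjoint open neighborhoods $U_0,U_1$ of them in $W_0$. Let $W_1$ be a sublevel
set of $\varphi_0$ that contains $\supp\zeta$. It is complete and relatively
compact in $W_0$. Apply Lemma \ref{log} in $W_0$. For large $\lambda$, the
function $\sigma=\ell_{A_0\cup A_1}+\lambda\varphi_0+R$ is psh on $W_1$ where it
is finite. For large $R$,
\[
 (A_0\cup A_1)\cap W_1\subseteq W_2:=W_1\cap\{\sigma<0\}\subseteq U_0\cup U_1 .
\]
By Lemma \ref{oka}$(i)$ there are $f_j\in\MO(W_1)$ that converge in $C^\infty$
to $f$ on $W_2\cap U_0$ and to $0$ on $W_2\cap U_1$.

The compact set $\supp\rd\zeta\setminus(W_2\cap U_1)$ misses
$A\cap\overline\Omega$. Apply Step 1 with $U$ equal to its complement. Then
$\supp w'\cap\supp\rd\zeta\subseteq W_2\cap U_1$, and therefore
\[
 0\neq v(\zeta f)=\lim_{j\to\infty}v(\zeta f_j)
 =\lim_{j\to\infty}w'(f_j\bar\partial\zeta)=0 .
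\]
This contradiction completes the proof.
\end{proof}

\end{document}
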